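# COMPETITION BETWEEN HOSTS CARRYING A SUPERCRITICAL SPECIALIST SYMBIONT

Claude

*Autonomous unpublished manuscript*

A symbiont that lives on only one of two competing hosts can decide the competition between them. In the spatial model of Lanchier and Neuhauser, this was known to happen when the infection rate is very large. We prove that, in any dimension and for any interaction ranges, a host with a specialist mutualist eliminates its competitor at linear speed as soon as the mutualist spreads linearly in a pure stand of its host. Conversely, takeover requires the mutualist to survive in such a stand. This yields explicit conditions on the infection rate, which are asymptotically exact both for weak mutualists and for long-range interactions. For pathogens in one dimension, we identify the exact threshold above which the infected host is driven out.

**1. Introduction.** Many plants carry fungi or bacteria that associate with a single species. Such a specialist changes the fecundity of its host, so it can tip a competition that would otherwise be neutral. When dispersal is local, however, it is not clear that it will. The symbiont affects the competition only where the two hosts meet, and this is where its habitat is diluted by the competitor. A symbiont that barely maintains itself in a pure stand might thus be unable to live where it is needed. We show that a symbiont able to spread through a pure stand always overcomes this obstacle.

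We use the model of Lanchier and Neuhauser [16] with two hosts and one specialist symbiont. It is a Markov process $\xi_t=(\xi^1_t,\xi^2_t)$ on $\mathbb Z^d$. Each site holds an unassociated host of type 1, a host of type 1 associated with the symbiont, or a host of type 2. These states are written $(1,0)$, $(1,1)$ and $(2,0)$. Let $B(x,r)$ be the set of sites within distance $r$ of $x$ in the supremum norm, and $B(r)=B(0,r)$. Given integers $R_1,R_2\ge1$, let $\mathcal N^i_x=B(x,R_i)\setminus\{x\}$ and $\nu_i=|\mathcal N^i_x|$. The transitions at $x$ are

$$(i,j)\to(k,0)\quad\text{at rate}\quad\sum_{z\in\mathcal N^1_x}\big(\mathbb 1_{\{\xi(z)=(k,0)\}}+g\,\mathbb 1_{\{\xi(z)=(k,1)\}}\big),$$

$$(1,0)\to(1,1)\quad\text{at rate}\quad\beta\sum_{z\in\mathcal N^2_x}\mathbb 1_{\{\xi(z)=(1,1)\}}.$$

The symbiont is a mutualist if $g>1$ and a pathogen if $g<1$. We call $\xi_t$ the *two-host process* and identify $\xi^2_t$ with the set of sites carrying a symbiont.

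Theorem 2 of [16] concerns the case where $g>1$, $R_1\le R_2$ and all hosts of type 1 are initially associated. It states that, for $\beta$ large enough, $\xi^1_t$ converges weakly to the "all 1" configuration $\delta_1$. Theorem 3 of [16] is a one-dimensional counterpart for pathogens, again for large $\beta$. Both proofs are perturbation arguments that require infections to be much faster than host births.

Later work has gone in other directions. Durrett and Lanchier [13] allow unequal birth rates and find cases in which a host with a pathogen coexists with a second species. Their calculations suggest that a host with a mutualist cannot do so. See also [14, 17] for related systems. To our knowledge, the two theorems above have not been extended beyond large $\beta$.

*The one-host process.* When host 2 is absent, the symbionts form a spin system $\zeta_t$ with transitions

$$0\to1\quad\text{at rate}\quad\beta\sum_{z\in\mathcal N^2_x}\zeta(z),\qquad 1\to0\quad\text{at rate}\quad\nu_1+(g-1)\sum_{z\in\mathcal N^1_x}\zeta(z).$$

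We say that it *survives* if, started from a single symbiont, it has a positive probability of never dying out. For $g=1$ it is a contact process, whose critical value we denote by $\beta_c$. For $g>1$ it dies out when $\beta\le\beta_c$ and survives when $\beta>g\beta_c$, by the comparisons in [16], Theorem 1. It is not attractive in this case.

Call a quantity *negligible* in $m$ if it is $O(m^{-A})$ for every $A$. We say that the one-host or the two-host process *spreads linearly* if there are $M\ge1$ and a negligible function $\varepsilon(m)$ such that

$$P(\text{there is no symbiont in }B(y,m)\text{ at time }t)\le\varepsilon(m)\tag{1.1}$$

for all $m$, $y$, $t$ and all initial configurations with at least $m$ symbionts in $B(y,t/M)$. For the contact process this is equivalent to survival. In general, it is equivalent to a finite-size criterion of the kind used in block constructions (Propositions 2.3 and 4.1).

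*Mutualists.* We say that *host 1 takes over* if $\xi^1_t\Rightarrow\delta_1$ from every configuration with infinitely many mutualists. Let $D_t$ be the distance from the origin to the nearest host of type 2 at time $t$.

THEOREM 1. *Let $g>1$, and let $d$, $R_1$ and $R_2$ be arbitrary.*

(a) *If the one-host process spreads linearly, then so does the two-host process. Moreover, there is $v>0$ such that, from any initial configuration,*

$$\liminf_{t\to\infty}D_t/t\ge v\quad\text{almost surely on the event that the mutualists never die out.}$$

*This event has positive probability if initially there is a mutualist, and probability one if there are infinitely many. In particular, host 1 takes over.*

(b) *If host 1 takes over, then the one-host process survives.*

The next theorem makes these conditions explicit.

THEOREM 2. *Let $g>1$.*

(a) *If $\beta>g\beta_c$, then the one-host process spreads linearly, so host 1 takes over.*

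(b) *The same is true if $\beta>1$ and $R_1=R_2$ is larger than a constant depending on $\beta$, $g$ and $d$.*

(c) *If $\beta<\beta_c$, then $\inf_tP(\xi^1_t(0)=2)>0$ starting from any homogeneous product measure in which host 2 has positive density.*

Part (a) covers the whole range in which the mutualist is shown to survive in [16]. By part (c), it is asymptotically exact as $g\downarrow1$, so an arbitrarily small benefit is decisive at every infection rate above $\beta_c$. Since $\beta_c\ge1$ when $R_1=R_2$, the mean-field threshold $\beta=1$ in part (b) is also exact.

We fall short of proving that takeover is equivalent to mere survival of $\zeta_t$. Theorem 1 reduces this to showing that survival implies linear spreading for the one-host process. That would be a theorem of Bezuidenhout–Grimmett type [3] for a nonattractive system, and we leave it open.

*Pathogens.* For $g<1$ the one-host process is attractive, and survival has a critical value $\beta_c(g)\in[g\beta_c,\beta_c]$. This turns out to be the exact threshold for the infected host to be driven out in one dimension.

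THEOREM 3. *Let $d=R_1=R_2=1$ and $0<g<1$. Start with $\xi_0(x)=(2,0)$ for $x\le0$ and $\xi_0(x)=(1,1)$ for $x>0$, and let $r_t$ be the position of the rightmost host of type 2.*

(a) *If $\beta>\beta_c(g)$, then $\liminf r_t/t>0$ almost surely.*

(b) *If $\beta<\beta_c(g)$, then $\liminf r_t=-\infty$ and $\limsup r_t=+\infty$ almost surely.*

We do not treat $\beta=\beta_c(g)$, nor the conjecture of [16] that host 1 persists in the other dimensions and ranges.

The idea behind Theorem 1 is that host 2 cannot afford to stop the mutualist. To keep a linearly spreading population out of a region of diameter $L$ for a time $T$, it must block of order $L^{d-1}T$ transmissions. Each of them costs it an individual with positive probability. As long as $T\ll L^2$, it has only of order $L^d$ individuals available, because it is replenished by diffusion alone. For $L\ll T\ll L^2$ the cost exceeds the supply. We make this precise through a Poincaré-type inequality, proved by summing along paths in the manner of [8]. No monotonicity of the mutualists is used.

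Section 2 contains the graphical representation and the finite-size criterion. Section 3 contains the main estimate. Theorems 1, 2 and 3 are proved in Sections 4, 5 and 6, respectively.

**2. Preliminary results about the graphical representation.** In Sections 2–5 we assume $g>1$. We set $R=\max(R_1,R_2)$ and $\Lambda=g\nu_1+\beta\nu_2$. Positive constants $c$ and $C$ may change from line to line and never depend on the initial configuration.

We construct the process from independent Poisson processes of arrows from $y$ to $x$, of three kinds.

1. *Neutral* arrows occur at rate 1 for $y\in\mathcal N^1_x$. Site $x$ receives an unassociated host of the type present at $y$.
2. *Selective* arrows occur at rate $g-1$ for $y\in\mathcal N^1_x$. If $y$ carries a symbiont, then $x$ becomes $(1,0)$.
3. *Transmission* arrows occur at rate $\beta$ for $y\in\mathcal N^2_x$. If $y$ carries a symbiont and $x$ holds host 1, then $x$ becomes $(1,1)$.

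An arrow is said to be *in* a set if its tip is. A transmission arrow from a symbiont to a host of type 2 is *blocked*. The same arrows construct $\zeta_t$, and the sets $\xi^2_t$ and $\zeta_t$ obey the same rules except at blocked arrows.

A *chain* is a sequence of arrows at increasing times, the tip of each being the tail of the next. Given a finite set $D$, a time $t$ and an integer $n\ge8\Lambda t$, we say that $D$ is *shielded* if no chain of $n$ arrows ends in $D$ by time $t$. We write $D^+=D+B(nR)$.

LEMMA 2.1. *The event that $D$ is shielded is determined by the arrows in $D^+$ and has probability at least $1-|D|e^{-n}$. On this event:*

(i) *The states in $D\times[0,t]$ are determined by the initial states and the arrows in $D^+$.*

(ii) *If $\zeta_0=\xi^2_0$ on $D^+$ and no arrow in $D^+$ is blocked by time $t$, then $\zeta=\xi^2$ on $D\times[0,t]$.*

PROOF. The expected number of chains of $n$ arrows ending at a given site by time $t$ is $(\Lambda t)^n/n!\le e^{-n}$. Any influence on a site, and any discrepancy between $\zeta$ and $\xi^2$, travels along a chain. $\square$

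LEMMA 2.2. *Suppose that $x$ carries a symbiont at time 0. For $r\ge1$ and $s>0$, there is an event determined by the arrows in $B(x,r)$ on which all of $B(x,r)$ is in state $(1,1)$ at time $s$. Its probability is bounded below when $r$ is fixed and $s$ ranges over a compact subset of $(0,\infty)$.*

PROOF. Take a nearest-neighbor spanning tree of the box rooted at $x$. Working away from the root, require on each edge a neutral arrow followed by a transmission arrow. Forbid all other arrows in the box. $\square$

We will use known estimates for two growth models $\eta_t$. The first is a supercritical contact process whose neighborhood is a box. The second is independent oriented site percolation on $\mathbb Z^d\times\mathbb N$, with edges from $(z,i)$ to $(z',i+1)$ for $\|z-z'\|\le1$ and with density at least some $p_0(d)<1$. For both models,

$$P(\eta^A\text{ dies out})\le Ce^{-c|A|},$$

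$$P\big(\eta^{\{0\}}\text{ survives and }\eta^{\{0\}}_t(x)\ne\eta^{\mathbb Z^d}_t(x)\big)\le Ce^{-ct}\quad\text{for }\|x\|\le ct.$$

These estimates go back to [11] for highly supercritical systems. They extend to the whole supercritical phase by the construction of [3]; see [10], and [2] for general finite range. By duality, the first one also bounds the probability that $\eta^{\mathbb Z^d}_t$ misses a set. If $\eta^A$ survives, then so does the process started from some point of $A$. A union bound therefore gives, after decreasing $c$,

$$P(\eta^A_t\cap D=\varnothing)\le C\big(e^{-c|A|}+e^{-c|D|}+e^{-ct}\big)\quad\text{for }A,D\subset B(y,ct).\tag{2.1}$$

The next result is a version of the block construction of Bramson and Durrett [5] in which the range of dependence may be large. It applies to the one-host process as well as to the two-host process. We write $H+x$ for the translate by $x$ of a set $H$ of configurations.

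PROPOSITION 2.3. *There is $\gamma=\gamma(d)$ with the following property. Let $L\ge1$, $k\ge2$ and $n\ge8\Lambda T$ be integers with $3L+nR\le kL$. Let $H$ be a set of configurations defined in terms of the states in $B(2L)$. Assume that $H$ contains the "all $(1,1)$" configuration and that each of its elements has a symbiont in $B(2L)$. If*

$$\sup_{\xi_0\in H}P\big(\xi_T\notin H+Lz\text{ for some }\|z\|\le1\big)+|B(3L)|\,e^{-n}\le k^{-\gamma},$$

*then the process spreads linearly.*

PROOF. Let $G$ be the event that $B(3L)$ is shielded up to time $T$ and that $\xi_T\in H+Lz$ for all $\|z\|\le1$. Given $\xi_0\in H$, this event is determined by the arrows in $B(kL)$ and has probability at least $1-k^{-\gamma}$.

Set $\omega_j(z)=1$ if the translate of $G$ to $(Lw,jT)$ occurs for every $w\in B(kz,k)$ such that $\xi_{jT}\in H+Lw$. Otherwise set $\omega_j(z)=0$. Given the past up to time $jT$, the field $\omega_j$ is 4-dependent, and each of its values is 0 with probability at most $\delta=(2k+1)^dk^{-\gamma}$. By [18], Theorem 1.3, such a field dominates a product measure of density $1-C_d\delta^{c_d}$, with constants depending only on $d$.

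Declare $(z,i)$ open if $\omega_j(z)=1$ for all $ik\le j<(i+1)k$. Applying the domination one level at a time, we see that the open sites dominate independent percolation with density at least $1-kC_d\delta^{c_d}$. If $\gamma$ is large, this exceeds $p_0$ for all $k\ge2$.

Call $(z,i)$ occupied if $\xi_{ikT}\in H+kLz$. If $(z,i)$ is occupied and open, and $\|z'-z\|\le1$, then $(z',i+1)$ is occupied. To see this, follow the points $w=kz+j(z'-z)$ for $0\le j\le k$.

Now suppose that there are $m$ symbionts in $B(y,t/M)$. We may assume that $m$ is large. Since $m\le(2t+1)^d$, the time $t$ is then large too. Write $t=s+ikT$ with $1\le s<1+kT$, and begin the construction above at time $s$.

Choose $cm$ of the symbionts so far apart that the boxes of radius $(k+2)L$ around them are disjoint. Each box contains $B(kLz,2L)$ for some $z$. By Lemma 2.2 and independence, except with probability $Ce^{-cm}$, these symbionts produce a set $A$ of at least $c'm$ occupied sites at level 0.

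Let $y'$ be a lattice point nearest to $y/(kL)$, and let $c$ be as in (2.1). For $M$ large we have $A\subset B(y',ci)$. Apply (2.1) with $D=B(y',\min\{ci,\,m/(3kL)\})$. An occupied site in $D\times\{i\}$ yields a symbiont in $B(y,m)$ at time $t$. Hence (1.1) holds with $\varepsilon(m)=C\exp(-cm^{1/d})$. $\square$

**3. Contacts between the mutualist and the second host.** In this section we assume that the one-host process satisfies (1.1). For the two-host process, with any initial distribution, put

$$u_t(x)=P(\xi^1_t(x)=2),\qquad q_t(x)=\sum_{y\in\mathcal N^1_x}P(\xi^1_t(x)=2,\ \xi^2_t(y)=1).$$

The transition rates give

$$\partial_tu_t=\Delta u_t-(g-1)q_t,\qquad\text{where }\Delta f(x)=\sum_{y\in\mathcal N^1_x}(f(y)-f(x)).\tag{3.1}$$

Let $p_t$ be the semigroup of the random walk with generator $\Delta$. Then

$$u_t\le p_tu_0\qquad\text{and}\qquad q_t\le\nu_1u_t.\tag{3.2}$$

Fix $m_0$ with $\varepsilon(m_0)\le1/2$, and let $\rho=m_0+2R$. We say that there is a *contact* at $x$ if $x$ holds host 2 and $B(x,\rho)$ contains a symbiont. Every blocked arrow occurs at a contact. The first lemma charges contacts to the loss term in (3.1).

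LEMMA 3.1. *For finite $D$ and $s\le t$,*

$$P(\text{there is a contact in }D\times[s,t])\le C\int_s^{t+1}\sum_{x\in D+B(\rho)}q_r(x)\,dr.$$

PROOF. Let $\sigma\ge s$ be the first time of a contact in $D$, say at $x$. Join a symbiont to $x$ by a nearest-neighbor path in $B(x,\rho)$. Let $x'$ be the first site of this path that holds host 2.

With conditional probability at least $c$, no neutral or selective arrow falls in $B(x,\rho)$ during $[\sigma,\sigma+1]$, and the symbiont is transmitted along the path to the site preceding $x'$ by time $\sigma+1/2$. In that case $x'$ holds host 2 and is adjacent to a symbiont for half a unit of time. The strong Markov property gives the result. $\square$

Let $m$ be a large integer, and set

$$\ell=3m^2,\qquad\tau=4M\ell,\qquad n_0=\lceil8\Lambda\tau\rceil,\qquad W_x=B(x,2\ell+2n_0R+\rho).$$

Call $x$ *good* if $B(z,m)$ contains a symbiont for every $z\in B(x,\ell)$. In that case $B(x,2\ell)$ contains at least $m$ symbionts. Choose $K$, independent of $m$, with $W_x+B(\rho)\subset B(x,K\ell)$, and define

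$$b(x,s)=\int_s^{s+\tau+1}\sum_{y\in B(x,K\ell)}q_r(y)\,dr.$$

By Lemma 3.1, a contact in $W_x\times[s,s+\tau]$ has probability at most $Cb(x,s)$. In the next two proofs, $\zeta$ is the one-host process started at time $s$ from the finite set $\xi^2_s\cap W_x$. Shielding refers to chains of $n_0$ arrows during $[s,s+\tau]$.

LEMMA 3.2. *There is $\varepsilon_1$, negligible in $m$, such that for $\|y-x\|\le1$,*

$$P(x\text{ is good at time }s,\ y\text{ is not good at time }s+\tau)\le Cb(x,s)+\varepsilon_1.$$

PROOF. For $z\in B(y,\ell)$ we have $B(x,2\ell)\subset B(z,\tau/M)$. So if $x$ is good at time $s$, then (1.1) shows that $y$ is good for $\zeta_{s+\tau}$, except with probability $|B(\ell)|\varepsilon(m)$. If $B(x,2\ell)$ is shielded and there is no contact in $W_x$, then $\zeta$ and $\xi^2$ agree on $B(x,2\ell)$ by Lemma 2.1. $\square$

LEMMA 3.3. *For $m$ large,*

$$P(x\text{ is good and holds host 2 at time }s)\le C\tau^{d/2}\,b(x,s).$$

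PROOF. Condition on a configuration $\xi_s$ in which $x$ is good and holds host 2. It suffices to show that a contact in $W_x\times[s,s+\tau]$ has conditional probability at least $c\tau^{-d/2}$.

Let $V_r$, $r\ge s$, be the voter model built from the neutral arrows with $V_s=\{x\}$. Let $\sigma$ be the first time at which $V$ and $\zeta$ are within distance $\rho$. An arrow that changes one of these two sets has its tip within distance $R$ of that set. Since $\rho\ge2R$, they use disjoint families of arrows until time $\sigma$. Hence $\sigma$ has the same law as it would have for independent copies of $V$ and $\zeta$, and

$$P(\sigma\le s+\tau)\ge P(x\in V_{s+\tau})\,P(\zeta_{s+\tau}\cap B(x,m_0)\ne\varnothing)\ge\tfrac12\,p_\tau(0,0)\ge c\tau^{-d/2}.$$

The bound on chains in Lemma 2.1 also holds for chains starting at a given site. So, outside an event of negligible probability, $V$ stays in $B(x,n_0R)$ and the box $D=B(x,n_0R+\rho)$ is shielded.

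Suppose that this is the case, that $\sigma\le s+\tau$, and that there is no contact in $W_x$. Then $\zeta=\xi^2$ on $D$. Moreover, every site of $V$ holds host 2, since only a selective arrow from a symbiont could change this, and such an arrow is preceded by a contact. But then there is a contact at time $\sigma$, a contradiction. $\square$

We now come to the main estimate. It shows that a core of mutualists eliminates host 2 from a much larger box in a time $o(L^2)$. Given a large integer $L$, we take from now on

$$a=\frac1{40d},\qquad m=\lceil L^a\rceil,$$

so that $\ell$ and $\tau$ are of order $L^{2a}$.

PROPOSITION 3.4. *Suppose that $P(x\text{ is not good at time }s)\le\delta$ for all $x\in B(L/4)$ and all multiples $s$ of $\tau$ in $[0,L^{5/4}]$. Then*

$$u_t(x)\le CL^{d+1}\delta+\varepsilon_2\qquad\text{for }x\in B(3L)\text{ and }L^{5/4}\le t\le L^{4/3},$$

*where $\varepsilon_2$ is negligible in $L$.*

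PROOF. Let $|x|$ be the Euclidean norm, and put

$$\phi(x)=\exp\Big(-\sqrt{1+|x|^2/L^2}\Big),\qquad\Phi_t=\sum_x\phi(x)u_t(x),\qquad\Psi_t=(g-1)\sum_x\phi(x)q_t(x).$$

The neighborhood is symmetric, so Taylor's formula gives $\Delta\phi\le CL^{-2}\phi$. Summing (3.1) by parts, we get $\Phi'_t\le CL^{-2}\Phi_t-\Psi_t$. Therefore

$$\Phi_t+\int_s^t\Psi_r\,dr\le e^{C(t-s)/L^2}\Phi_s\qquad\text{for }s\le t.\tag{3.3}$$

Our aim is to bound the mass $\Phi$ in terms of the loss $\Psi$. Let $n=\lceil L^{1+a}\rceil$, $j_0=\lfloor L/4\rfloor$ and $S=(n+2)\tau$. For $x\in B(n)$ and $j_0\le j\le n$, let $x_j=\lfloor jx/n\rfloor$, with integer parts taken coordinatewise. These points form a path from the core to $x$:

$$x_{j_0}\in B(L/4),\qquad\|x_{j+1}-x_j\|\le1,\qquad x_n=x.$$

Let $s\le L^{5/4}$ be a multiple of $\tau$, and put $s_j=s+(j-j_0)\tau$. Suppose that $x$ holds host 2 at time $s_n$. Then either $x_{j_0}$ is not good at time $s$, or goodness is lost at some step of the path, or $x$ is good at time $s_n$. Lemmas 3.2 and 3.3 give

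$$u_{s_n}(x)\le\delta+n\varepsilon_1+C\tau^{d/2}\sum_{j=j_0}^nb(x_j,s_j).\tag{3.4}$$

We multiply (3.4) by $\phi(x)$ and sum over $x\in B(n)$, using the following facts.

1. For fixed $j$, each site equals $x_j$ for at most $(n/j_0+1)^d\le CL^{ad}$ values of $x$.
2. Since $|x_j|\le|x|$, we have $\phi(x)\le C\phi(y)$ for all $y\in B(x_j,K\ell)$.
3. The intervals $[s_j,s_j+\tau+1)$ lie in $[s,s+S]$ and cover each time at most twice.
4. The sum of $\phi$ is at most $CL^d$, and its sum outside $B(n)$ is negligible.

Note also that $\tau^{d/2}L^{ad}\ell^d\le CL^{4ad}=CL^{1/10}$. Using (3.3) to pass from time $s_n$ to time $s+S$, we obtain

$$\Phi_{s+S}\le\delta'+\theta\int_s^{s+S}\Psi_r\,dr,\tag{3.5}$$

where $\theta=CL^{1/10}$ and $\delta'$ is $CL^d\delta$ plus a negligible term.

Adding $\theta$ times (3.3), with $t=s+S$, to (3.5) gives

$$(1+\theta)\,\Phi_{s+S}\le\theta\,e^{CS/L^2}\Phi_s+\delta'.$$

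Since $S\le CL^{1+3a}$, we have $S/L^2=o(1/\theta)$. Thus, for large $L$,

$$\Phi_{s+S}\le\Big(1-\frac1{2\theta}\Big)\Phi_s+\delta'.$$

We iterate this $N=\lceil L^{1/8}\rceil$ times, which is allowed because $NS\le CL^{6/5}\le L^{5/4}$. Since $\Phi_0\le CL^d$,

$$\Phi_{NS}\le CL^d\exp(-cL^{1/40})+N\delta'.$$

By (3.3), $\Phi_t\le2\Phi_{NS}$ for $NS\le t\le L^{4/3}$. Finally, $\phi\ge c$ on $B(3L)$. $\square$

**4. Proof of Theorem 1.** For part (a), we keep the assumption and the notation of Section 3. The first step is to show that a large patch of associated hosts grows, whatever surrounds it. Let $H$ be the set of configurations in which $B(L)$ contains no host of type 2 and $B(z,m)$ contains a symbiont for every $z\in B(L)$.

PROPOSITION 4.1. *For $L$ large, there is $T\le2L^{5/4}$ such that*

$$\sup_{\xi_0\in H}P\big(\xi_T\notin H+Lz\text{ for some }\|z\|\le1\big)$$

*is negligible in $L$.*

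PROOF. By (3.2) and a large deviation bound for the random walk, $u_t$ and $q_t$ are negligible on $B(L/2)$ for $t\le L^{4/3}$. Hence $b(x,s)$ is negligible for $x\in B(L/4)$ and $s\le2L^{5/4}$. All these sites are good at time 0. By Lemma 3.2 with $y=x$, they are good at all multiples of $\tau$ up to time $2L^{5/4}$, except with negligible probability.

Proposition 3.4 now shows that $u_t$, and therefore $q_t$, is negligible on $B(3L)$ for $L^{5/4}\le t\le L^{4/3}$.

Let $T_1$ be the first multiple of $\tau$ after $L^{5/4}$, and let $T=T_1+2L\tau$. Each $y\in B(2L)$ is joined to the origin by a path in $B(2L)$ with $2L$ steps of length at most 1. Apply Lemma 3.2 along this path, starting at time $T_1$. Except with negligible probability, $y$ is good at time $T$ and does not hold host 2. A union bound over $y$ completes the proof. $\square$

For $L$ large, Proposition 2.3 applies with $k=L$ and $n=\lceil8\Lambda T\rceil$. So the two-host process spreads linearly. Let $M'$ and $\varepsilon'$ be the corresponding constant and function in (1.1).

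*Elimination of host 2.* Let $t_i=2^i$. Let $E_i$ be the event that $B(t_i^{1/2})$ contains at least $t_i^{1/8}$ symbionts at time $t_i$. Take $i$ large and condition on a configuration at time $t_i$ for which $E_i$ holds. By linear spreading,

$$P(\text{there is no symbiont in }B(y,m')\text{ at time }t)\le\varepsilon'(m')\tag{4.1}$$

whenever $m'\le t_i^{1/8}$, $\|y\|\le t_i/(3M')$ and $t\ge3t_i/2$.

First take $m'=\lfloor t_i^{1/8}\rfloor$. The box $B(t_{i+1}^{1/2})$ contains more than $t_{i+1}^{1/8}$ disjoint boxes of radius $m'$. So $E_{i+1}$ fails with a probability negligible in $t_i$.

Next take $L=\lfloor t_i^{1/2}\rfloor$ and $m'=\lceil L^a\rceil$. Let $\|y\|\le t_i/(4M')$ and $t_{i+1}\le t\le t_{i+2}+1$. Apply Proposition 3.4 around $y$, with time origin $t-L^{5/4}$. By (4.1), its hypothesis holds with $\delta$ negligible, so $u_t(y)$ is negligible in $t_i$.

A host of type 2 stays in place for one unit of time with probability at least $e^{-g\nu_1}$. Therefore

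$$P\big(\xi^1_t(y)=2\text{ for some }t\in[t_{i+1},t_{i+2}]\big)\le e^{g\nu_1}\int_{t_{i+1}}^{t_{i+2}+1}u_t(y)\,dt,$$

which is again negligible. Summing over $y$, we find that $D_t\ge vt$ throughout $[t_{i+1},t_{i+2}]$ with $v=1/(16M')$, except with a probability negligible in $t_i$.

These error probabilities are summable in $i$. For $i_0$ large, it follows that, given $E_{i_0}$, the events $E_i$, $i\ge i_0$, and

$$\mathcal T=\{\liminf_{t\to\infty}D_t/t\ge v\}$$

all occur with probability at least $1/2$. By Lemma 2.2, $P(E_{i_0})\ge c$ whenever the origin initially carries a symbiont. In particular, the mutualists survive with positive probability.

The event $\mathcal T$ is invariant under space and time shifts. Hence its conditional probability given the past up to time $s$ is at least $c/2$ on $\{\xi^2_s\ne\varnothing\}$. By Lévy's 0–1 law, $\mathcal T$ occurs almost surely on the event that the mutualists never die out.

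Finally, suppose that there are infinitely many mutualists at time 0. For each $t$, infinitely many of them receive no arrow by time $t$, so they never die out. This proves part (a).

*Necessity of survival.* Suppose that the one-host process started from a single symbiont dies out almost surely. For each $i\ge1$, we can choose $T_i$, $r_i$ and $r_i'$ so that both of the following hold with probability at least $1-4^{-i}$.

1. The one-host process started from $\{0\}$ dies out by time $T_i$ without leaving $B(r_i)$.
2. No chain leads from outside $B(r_i')$ to $B(r_i+R)$ by time $T_i$.

Choose sites $x_i$ so sparse that the boxes $B(x_i,r_i')$ are disjoint and their union has density zero. Start with host 1 on these boxes, a symbiont at each $x_i$, and host 2 elsewhere.

With probability at least $2/3$, the translates of the above events by $x_i$ occur for all $i$. Then no symbiont ever comes within distance $R$ of host 2, so the hosts evolve as the voter model built from the neutral arrows. In that voter model, the origin holds host 2 with probability $p_tu_0(0)$, which tends to 1. Thus $\liminf u_t(0)\ge2/3$, and host 1 does not take over. This proves part (b).

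**5. Proof of Theorem 2.** The three parts are proved separately.

*Comparison with the contact process.* Let $\eta_t$ be the contact process with births along transmission arrows and deaths at the tips of all neutral and selective arrows. It is contained in $\zeta_t$ and has death rate $g\nu_1$, so it is supercritical when $\beta>g\beta_c$.

Apply (2.1), taking for $A$ the set of symbionts in $B(y,ct)$ and $D=B(y,\min\{m,ct\})$. This gives (1.1) with $M=\max\{1,1/c\}$ and $\varepsilon(m)=C\exp(-cm^{1/d})$. Part (a) follows from Theorem 1.

*Long-range interactions.* Let $R_1=R_2=R$ and $\nu=\nu_1$. Slow down time by the factor $\nu$, so that $\Lambda=\beta+g$. We verify the criterion of Proposition 2.3. The argument combines the long-range comparison of [6] with a separate treatment of crowded regions, in the spirit of [4].

Let $J$ be the operator that averages over a neighborhood. Put $f_t=J\zeta_t$ and $\kappa=\beta+g-1$. The transition rates give

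$$f_t(x)=f_0(x)+\int_0^t\big[\beta Jf_s-f_s-\kappa J(\zeta_sf_s)\big](x)\,ds+Z_t(x),$$

where $Z_t(x)$ is a martingale with jumps of size $1/\nu$ occurring at rate at most $(\beta+g)\nu$.

Let $K\ge2$ be an integer to be chosen, and set $L=KR$ and $T=K^2+1$. By the exponential martingale inequality, $|Z|\le\nu^{-1/4}$ on $B(7L)\times[0,T]$, except with a probability negligible in $R$. We work on this event.

For a box $D\subset B(7L)$, let $Q^D_t$ be the semigroup of the random walk that jumps at rate $\beta$ with kernel $J$ and is killed on leaving $D$. Suppose that $f\le\lambda$ on $(D+B(R))\times[s,t]$, for some $\lambda\le1$. Then $J(\zeta f)\le\lambda f$ on $D$. Variation of constants, applied to $f-Z$, gives

$$f_t\ge e^{(\beta-1-\kappa\lambda)(t-s)}\,Q^D_{t-s}f_s-C_K\,\nu^{-1/4}\qquad\text{on }D.\tag{5.1}$$

This always holds with $\lambda=1$, in which case the exponential factor is $e^{-g(t-s)}$.

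Fix $\lambda\in(0,1)$ with $\beta-1-\kappa\lambda>0$. Put $F_t(z)=\sum_{x\in B(Lz,L)}f_t(x)$. Let $H$ be the set of configurations with $F(0)\ge\theta\nu$, where $\theta\le1$ is to be chosen. Start in $H$, and let $\|z\|\le1$. We distinguish two cases.

Suppose first that $f\le\lambda$ on $B(5L)\times[0,K^2]$. By the invariance principle, the walk started anywhere in $B(L)$ is in $B(Lz,L)$ at time $K^2$, without having left $B(4L)$, with probability at least $c_0$. Here $c_0>0$ does not depend on $K$ or $R$, provided that they are large. Apply (5.1) with $D=B(4L)$ on $[0,K^2]$, and again with $\lambda=1$ on $[K^2,T]$. Since $Q^D$ is symmetric,

$$F_T(z)\ge c_0\,e^{-\beta-g}\,e^{(\beta-1-\kappa\lambda)K^2}\,\theta\nu-o(\nu).$$

We fix $K$ so that the coefficient of $\theta\nu$ is at least 2.

Suppose instead that $f_s(x)>\lambda$ for some $x\in B(5L)$ and $s\le K^2$. Then there are at least $\lambda\nu$ symbionts in $B(x,R)$, so the sum of $f_s$ over $B(6L)$ is at least $\lambda\nu$. The walk started in $B(6L)$ is in $B(Lz,L)$ at any given time in $[1,T]$, without having left $B(7L)$, with probability at least $c_K>0$, uniformly in $R$. By (5.1) with $\lambda=1$,

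$$F_T(z)\ge c_K\,e^{-gT}\lambda\nu-o(\nu).$$

We fix $\theta\le c_Ke^{-gT}\lambda/2$.

In both cases $F_T(z)\ge\theta\nu$ for large $R$. Thus Proposition 2.3 applies with $k=n=R$, which proves part (b).

*The subcritical phase.* Now let $\eta_t$ be the contact process with births along transmission arrows and deaths at the tips of neutral arrows only. It contains $\xi^2_t$. For $\beta<\beta_c$, the quantity

$$\chi=\int_0^\infty E|\eta^{\{0\}}_s|\,ds$$

is finite [1].

Let $X_s$, $0\le s\le t$, be the ancestral line of $(0,t)$ along the neutral arrows. Let $A$ be the set of sites at time 0 from which an infection path of $\eta$ leads to the tail of a selective arrow whose tip lies on this line. The selective arrows are independent of the other arrows, and $X_s$ is determined by the arrows after time $s$. By duality, it follows that

$$E|A|\le(g-1)\nu_1\chi.$$

If every site of $A\cup\{X_0\}$ initially holds host 2, then none of these selective arrows has any effect, and $\xi^1_t(0)=2$. Let $\theta>0$ be the initial density of host 2. By Jensen's inequality,

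$$P(\xi^1_t(0)=2)\ge E\,\theta^{1+|A|}\ge\theta^{1+(g-1)\nu_1\chi}.$$

This proves part (c).

**6. Proof of Theorem 3.** Here $d=R_1=R_2=1$ and $0<g<1$. The one-host process is an attractive nearest-neighbor system. It is increasing in $\beta$, and it is additive for $\beta\ge1-g$. The classical theory of edge processes therefore applies [9, 12, 15]; see also [2], and [7] for sharpness in general additive systems. We use two of its conclusions. If $\beta>\beta_c(g)$, there are $c,C>0$ such that

$$P\big(\zeta^{[1,\infty)}_t\cap(-\infty,-ct]=\varnothing\big)\le Ce^{-ct}.\tag{6.1}$$

If $\beta<\beta_c(g)$, there are $c,C>0$ such that

$$P\big(\zeta^{\mathbb Z}_t(0)=1\big)\le Ce^{-ct}.\tag{6.2}$$

At all times, host 2 occupies exactly $(-\infty,r_t]$. The interface jumps to the right at rate 1. It jumps to the left at rate $g$ if $r_t+1$ carries a pathogen, and at rate 1 otherwise. Hence

$$r_t=N_t+(1-g)I_t,\qquad I_t=\int_0^t\xi^2_s(r_s+1)\,ds,\tag{6.3}$$

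where $N_t$ is a martingale with unit jumps occurring at a rate between 1 and 2. In particular, $P(|N_t|\ge ct)$ decays exponentially for every $c>0$.

*The supercritical phase.* The point is that suppressing all the blocked transmissions has probability $e^{-\beta I_t}$, while confining the one-host process is exponentially unlikely.

Let $\Pi$ be a Poisson process with rate $\beta$, independent of $\xi$. Let $\sigma$ be its first point $s$ with $\xi^2_s(r_s+1)=1$. Define $\zeta_t=\xi^2_t$ for $t<\sigma$. At time $\sigma$, add a pathogen at $r_\sigma$, and let $\zeta$ continue as a one-host process. The clock $\Pi$ supplies exactly the transmission that host 2 blocks, so $\zeta$ is a one-host process started from $[1,\infty)$. Moreover,

$$P(\sigma>t\mid\xi)=e^{-\beta I_t}.$$

If $\sigma>t$ and $r_t\ge-ct$, then $\zeta_t$ has no point in $(-\infty,-ct]$. So (6.1) gives

$$E\big[e^{-\beta I_t};\ r_t\ge-ct\big]\le Ce^{-ct}.$$

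Since $r_t\ge N_t$, it follows that

$$P\Big(I_t\le\frac{ct}{2\beta}\Big)\le Ce^{-ct/2}+P(N_t<-ct).$$

This is summable over integer times, and $I_t$ is nondecreasing. By the Borel–Cantelli lemma, $\liminf I_t/t\ge c/(2\beta)$ almost surely. As $N_t/t\to0$, part (a) follows from (6.3).

*The subcritical phase.* Blocking transmissions can only decrease an attractive process, so we can couple the processes with $\xi^2_t\subset\zeta^{\mathbb Z}_t$. By (6.2),

$$P\big(\xi^2_t(r_t+1)=1\big)\le P(|r_t|>4t)+C(8t+1)e^{-ct}.$$

The right-hand side is integrable, so $I_\infty<\infty$ almost surely. A martingale with bounded jumps either converges or oscillates between $-\infty$ and $+\infty$. The martingale $N_t$ makes infinitely many unit jumps, so it does not converge. Part (b) now follows from (6.3).
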